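\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{orders of non-normal subgroups in nonsolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k(G)$ be the number of distinct orders of non-normal subgroups of a
finite group $G$. We prove that exactly nine nonsolvable groups satisfy
$k(G)\leq11$. We also construct, for every $k\geq9$ other than $11$, a
nonsolvable nonsimple group with $k(G)=k$. Thus the value of $k(G)$ forces
solvability precisely when it is at most $6$ or equal to $8$, and the only
values taken by nonsolvable groups that force simplicity are $7$ and $11$.
This answers the first question in Problem 2.78 of the Kourovka notebook,
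posed by P. I. Trofimov in 1966. We answer the second question in that
problem conditionally, assuming Dickson's conjecture on primes.
\end{abstract}

\maketitle

\section{introduction}

For a finite group $G$, write $k(G)$ for the number of integers that occur
as the order of a non-normal subgroup of $G$. Trofimov calls the set of all
subgroups of such an order an $IE_{\bar{n}}$-system, so $k(G)$ is the number
of these systems. Groups with few kinds of non-normal subgroups tend to be
solvable. The groups with $k(G)=0$ are the Dedekind groups, and it is known
\cite{Ta} that a group with fewer than nine conjugacy classes of subgroups
is solvable. The number $k(G)$ carries less information than the number of
classes, since it ignores normal subgroups and does not separate classes of
the same order. Trofimov sorted the positive integers by what they reveal
about $G$.

\begin{defn}
A positive integer $k$ is a \textsl{solvable number} iff every finite group
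$G$ with $k(G)=k$ is solvable.
\end{defn}

\begin{defn}
A positive integer $k$ is a \textsl{simple number} iff $k=k(G)$ for some
finite simple group $G$, and a \textsl{composite number} otherwise. A simple
number $k$ is \textsl{absolutely simple} iff every nonsolvable finite group
$G$ with $k(G)=k$ is simple.
\end{defn}

Problem 2.78 of the Kourovka notebook \cite{Ko}, which dates from 1966, asks
two things about these numbers.

\begin{quote}
\textbf{Question 1.} \textit{Are the set of solvable numbers and the set of
absolutely simple numbers finite or infinite?}
\end{quote}

\begin{quote}
\textbf{Question 2.} \textit{Is there a composite number that is not a
solvable number?}
\end{quote}

Theorems 1 and 2 together determine both sets in Question 1. The first of
them is a classification.

\begin{flushleft}
\textbf{Theorem 1.} \textit{Let $G$ be a finite nonsolvable group with
$k(G)\leq11$. Then one of the following holds.}
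\end{flushleft}
\begin{enumerate}
\item $k(G)=7$ \textit{and} $G\cong A_{5}$.
\item $k(G)=9$ \textit{and} $G\cong SL_{2}(5)$ \textit{or} $L_{2}(7)$.
\item $k(G)=10$ \textit{and} $G\cong A_{5}\times C_{2}$, $S_{5}$,
$L_{2}(8)$ \textit{or} $L_{2}(11)$.
\item $k(G)=11$ \textit{and} $G\cong L_{2}(13)$ \textit{or} $L_{2}(23)$.
\end{enumerate}

The second shows that no larger value imposes a restriction of this kind.

\begin{flushleft}
\textbf{Theorem 2.} \textit{For every $k\geq9$ with $k\neq11$ there is a
finite nonsolvable nonsimple group $G$ with $k(G)=k$.}
\end{flushleft}

These two theorems reduce Question 2 to asking whether some $k\geq9$ fails
to be a simple number. This leads to questions about the divisors of
$p\pm1$ for primes $p$, and we do not settle it unconditionally. Dickson's
conjecture, which appears in the next statement, is recalled in Section 4.

\begin{flushleft}
\textbf{Theorem 3.} \textit{The integers $9,\ldots,26$ are simple numbers,
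and the simple numbers have positive lower density. If Dickson's conjecture
holds, then every $k\geq9$ is a simple number.}
\end{flushleft}

The proof of Theorem 1 takes the usual route for solvability criteria,
through Thompson's list of minimal simple groups \cite{Th} and Dickson's
list of the subgroups of $L_{2}(q)$ \cite[II.8.27]{Hu}. We claim no novelty
for that method, or for the bare inequality $k(G)\geq7$. The full
classification of finite simple groups is not used. Here are the
consequences for Trofimov's questions.

\begin{cor}
The solvable numbers are $1,2,3,4,5,6$ and $8$.
\end{cor}
\begin{proof}
By Theorems 1 and 2, the values of $k$ on nonsolvable groups are $7$ and the
integers from $9$ on.
\end{proof}

\begin{cor}
The absolutely simple numbers are $7$ and $11$.
\end{cor}
\begin{proof}
Theorem 1 shows that these two are absolutely simple. Any other positive
integer is either a solvable number or is covered by Theorem 2.
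\end{proof}

\begin{cor}
A composite number that is not solvable must exceed $26$. If Dickson's
conjecture holds, there is no such number.
\end{cor}
\begin{proof}
Combine Corollary 1, Theorem 3 and $k(A_{5})=7$.
\end{proof}

\section{notation and conventions}

From now on ``group'' means ``finite group''. The set of orders of the
non-normal subgroups of $G$ is $\nu(G)$, so that $k(G)=|\nu(G)|$. When $G$
is simple, $\nu(G)$ consists of the orders of all proper nontrivial
subgroups. For a prime $r$, the number of elements of $\nu(G)$ that are
prime to $r$ is $k_{r'}(G)$. We write $L_{n}(q)=PSL_{n}(q)$, and $C_{n}$ is
cyclic of order $n$. The number of divisors of $n$ is $\tau(n)$, and
$\Omega(n)$ is the number of prime factors of $n$, counted with
multiplicity.

\section{lemmas and proof of theorem 1}

\begin{prop}\label{mono}
If $H\leq G$ then $\nu(H)\subseteq\nu(G)$. If $N\trianglelefteq G$ then
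$|N|\cdot\nu(G/N)\subseteq\nu(G)$. In particular $k(H)\leq k(G)$ and
$k(G/N)\leq k(G)$.
\end{prop}
\begin{proof}
A subgroup of $H$ that is normal in $G$ is normal in $H$, and a normal
subgroup of $G$ has normal image in $G/N$.
\end{proof}

\begin{prop}\label{chief}
Assume $N$ is a minimal normal subgroup of $G$ of order $r^{a}$, where $r$
is prime. Then
\[
k(G)\geq k(G/N)+k_{r'}(G/N)+a-1.
\]
\end{prop}
\begin{proof}
We exhibit three disjoint subsets of $\nu(G)$. The first is
$r^{a}\cdot\nu(G/N)$. Next, let $H/N$ be a non-normal subgroup of $G/N$
whose order $d$ is prime to $r$. By Schur--Zassenhaus, $N$ has a complement
in $H$. This complement has order $d$, and it is not normal in $G$ because
its image in $G/N$ is not. These numbers $d$ form the second subset. The
third is $\{r,\ldots,r^{a-1}\}$, which lies in $\nu(G)$ by the minimality of
$N$.
\end{proof}

For an odd prime power $q$, set
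\[
t(q)=\tau(q-1)+\tau(q+1)+\tau\Big(\frac{q-1}{2}\Big)-3.
\]
For a prime $p\geq7$, consider the number $12$, the number $24$ if
$p\equiv\pm1\pmod 8$, and the number $60$ if $p\equiv\pm1\pmod 5$. Let
$e(p)$ count those of them that divide neither $p-1$ nor $p+1$.

\begin{prop}\label{formula}
Let $q=p^{f}\geq7$, where $p$ is an odd prime. Then
$k(L_{2}(q))\geq t(q)+f-1$, and the inequality is strict if $12$ divides
neither $q-1$ nor $q+1$. If $f=1$, then
\[
k(L_{2}(p))=t(p)+e(p).
\]
\end{prop}
\begin{proof}
By Dickson's theorem \cite[II.8.27]{Hu}, $L_{2}(q)$ has the following
subgroups.
\begin{itemize}
\item[(a)] Cyclic groups of order $d$ and dihedral groups of order $2d$, for
every $d$ dividing $(q-1)/2$ or $(q+1)/2$.
\item[(b)] Groups of order $qd$ for every $d$ dividing $(q-1)/2$, and groups
of order $p^{i}$ for $1\leq i<f$.
\item[(c)] $A_{4}$, together with $S_{4}$ if $q\equiv\pm1\pmod 8$ and
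$A_{5}$ if $q\equiv\pm1\pmod 5$.
\end{itemize}
When $f=1$, the same theorem says that there are no other proper subgroups.

The orders in (a) are exactly the divisors of $q-1$ and of $q+1$. Only $1$
and $2$ divide both, so (a) gives $\tau(q-1)+\tau(q+1)-3$ orders greater
than $1$, all prime to $p$. Item (b) gives $\tau((q-1)/2)+f-1$ further
orders. None of these is $12$, and if $f=1$ none is $24$ or $60$. Adding the
contribution of (c) yields all three assertions.
\end{proof}

Let $\mathcal{L}$ denote the class of the nine groups named in Theorem 1.
Their well-known subgroup structure gives the following table.
\[
\begin{array}{l|l|c}
G & \nu(G) & k(G)\\ \hline
A_{5} & 2,3,4,5,6,10,12 & 7\\
SL_{2}(5) & 3,4,5,6,8,10,12,20,24 & 9\\
L_{2}(7) & 2,3,4,6,7,8,12,21,24 & 9\\
A_{5}\times C_{2},\ S_{5} & 2,3,4,5,6,8,10,12,20,24 & 10\\
L_{2}(8) & 2,3,4,6,7,8,9,14,18,56 & 10\\
L_{2}(11) & 2,3,4,5,6,10,11,12,55,60 & 10\\
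L_{2}(13) & 2,3,4,6,7,12,13,14,26,39,78 & 11\\
L_{2}(23) & 2,3,4,6,8,11,12,22,23,24,253 & 11
\end{array}
\]

\begin{prop}\label{pairs}
Let $X\in\mathcal{L}$ and let $r$ be a prime. Then $k(X)+k_{r'}(X)\geq12$,
unless $(X,r)$ is $(A_{5},2)$, $(A_{5},3)$ or $(SL_{2}(5),2)$. In these
three cases the sum is $9$, $11$ and $11$ respectively.
\end{prop}
\begin{proof}
Every row with $k(X)\geq10$ contains $2$, $4$ and two odd numbers, so
$k_{r'}(X)\geq2$ there. The first three rows are checked directly.
\end{proof}

\begin{lem}\label{small}
Assume $G$ is $L_{2}(q)$ with $q\geq4$, or $Sz(q)$ with $q\geq8$, or
$L_{3}(3)$. If $k(G)\leq11$, then $G\in\mathcal{L}$.
\end{lem}
\begin{proof}
The group $L_{3}(3)$ has order $2^{4}\cdot3^{3}\cdot13$, so
$\nu(L_{3}(3))$ contains eight prime powers. Its subgroup $GL_{2}(3)$
supplies the orders $6,12,24,48$.

By \cite{Su}, $Sz(q)$ has subgroups of orders
\[
2,\ 4,\ \ldots,\ 64,\qquad q-1,\ 2(q-1),\ q^{2}(q-1),\qquad u,\ 2u,\ 4u,
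\]
where $u=q+\sqrt{2q}+1$. Again we have twelve orders.

Now let $G=L_{2}(q)$. For $q=4,5,7,8,11,13,23$ we have $G\in\mathcal{L}$.
Proposition \ref{formula} gives $k(G)=14$ for $q=17$ and $q=19$, and
\[
\nu(L_{2}(9))=\{2,3,4,5,6,8,9,10,12,18,24,36,60\}.
\]

Assume $q\geq16$ is even. One of the coprime odd numbers $q\pm1$ is a
multiple of $3$ greater than $9$, and so has at least three divisors greater
than $1$. Hence at least four integers $d>1$ divide $q-1$ or $q+1$. Each
gives the two orders $d$ and $2d$. Together with $2,4,8,16$ this makes
twelve.

We are left with odd $q=p^{f}\geq25$. Write $\{q-1,q+1\}=\{m,m'\}$ with
$4\mid m$. Then $\tau(m)\geq6$, $\tau(m')\geq4$ and $\tau((q-1)/2)\geq2$. We
apply Proposition \ref{formula} in three cases.

Suppose $f=1$, so that $q\geq29$. If $3\mid m$, then $m$ is a multiple of
$12$ with $m\geq36$, and so $\tau(m)\geq9$. Otherwise $m'$ is an odd
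multiple of $6$ with $m'\geq30$, and so $\tau(m')\geq8$. Either way
$t(q)\geq12$.

Suppose $f$ is even. Then $(q-1)/2$ is a multiple of $4$ and is at least
$12$. So $\tau((q-1)/2)\geq5$, and again $t(q)\geq12$.

Suppose $f\geq3$. If $12\mid m$, then $\tau(m)\geq8$ and
$t(q)+f-1\geq13$. Otherwise $k(G)>t(q)+f-1\geq11$.
\end{proof}

\begin{lem}\label{simple}
Assume $G$ is a simple group with $k(G)\leq11$, and that $G$ has a proper
subgroup $K\in\mathcal{L}$. Then $G\cong L_{2}(q)$ for some $q$.
\end{lem}
\begin{proof}
Set $m=[G:K]$ and $\Delta=\nu(G)\setminus\nu(K)$. By Proposition \ref{mono},
$|\Delta|\leq11-k(K)$. The set $\Delta$ contains $|K|$. It also contains the
$\Omega(m)$ prime powers that divide $|G|$ but not $|K|$.

\textsl{Claim}: If a prime $r$ divides $m$ but not $|K|$, then $\Delta$
contains a further number, of the form $r^{i}s$ with $i\geq1$ and $s\neq r$
prime.

\textsl{Proof}: $G$ has no normal $r$-complement. By Frobenius' normal
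complement theorem, some nontrivial $r$-subgroup $R$ has a normalizer that
is not an $r$-group. Take $x\in N_{G}(R)$ of prime order $s\neq r$. Then
$R\langle x\rangle$ is a proper subgroup of order $|R|s$. This order is not
a prime power and does not divide $|K|$, which proves the claim.

If $m$ is prime, then $G$ embeds in $S_{m}$, so $m^{2}\nmid|G|$ and the
claim applies with $r=m$. If $m$ is not prime, then $\Omega(m)\geq2$. In
both cases $|\Delta|\geq3$. Thus $k(K)\leq8$, which means that
$K\cong A_{5}$ and $|\Delta|\leq4$.

Let $V$ be a Sylow $2$-subgroup of $K$. If $m$ is odd, then $V$ is a Sylow
$2$-subgroup of $G$. By Gorenstein and Walter \cite{GW}, a simple group
whose Sylow $2$-subgroups are four-groups is isomorphic to some $L_{2}(q)$.

So assume $m$ is even. Then $V$ is not a Sylow subgroup of $N_{G}(V)$, and
$N_{K}(V)\cong A_{4}$. Hence $24$ divides $|N_{G}(V)|$. This order belongs
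to $\Delta$ and differs from all the elements of $\Delta$ found so far,
including the one in the claim. As $m\neq2$ and $|\Delta|\leq4$, we conclude
that $\Omega(m)=2$ and that every prime divisor of $m$ divides $60$. Thus
$|G|$ is $240$, $360$ or $600$. The only simple group of one of these orders
is $A_{6}\cong L_{2}(9)$.
\end{proof}

In view of the table, Theorem 1 can be put as follows.

\begin{thm}
If $G$ is nonsolvable and $k(G)\leq11$, then $G\in\mathcal{L}$.
\end{thm}
\begin{proof}
Let $G$ be a counterexample of least order. By Proposition \ref{mono}, every
nonsolvable proper subgroup and every nonsolvable proper quotient of $G$
lies in $\mathcal{L}$.

\textsl{Claim}: $G$ has no nontrivial solvable normal subgroup.

\textsl{Proof}: Otherwise $G$ has a minimal normal subgroup $N$ of prime
power order $r^{a}$, and $G/N\in\mathcal{L}$. Propositions \ref{chief} and
\ref{pairs} leave three possibilities. We use the facts that the Schur
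multiplier of $A_{5}$ has order $2$ and that of $SL_{2}(5)$ is trivial.

First, $G/N\cong A_{5}$, $r=2$ and $a\leq3$. As $5\nmid|GL_{3}(2)|$, the
subgroup $N$ is central, so $a=1$. Then $G$ is $A_{5}\times C_{2}$ or
$SL_{2}(5)$, and both lie in $\mathcal{L}$.

Second, $G/N\cong A_{5}$ and $|N|=3$. Then $N$ is central and
$G\cong A_{5}\times C_{3}$. So $\nu(G)$ contains $\nu(A_{5})$ and also
$9,15,18,30,36$, whence $k(G)\geq12$.

Third, $G/N\cong SL_{2}(5)$ and $|N|=2$. Then
$G\cong SL_{2}(5)\times C_{2}$. So $\nu(G)$ contains $\nu(SL_{2}(5))$ and
also $16,40,48$, whence $k(G)\geq12$. Each case is a contradiction, and the
claim follows.

\textsl{Claim}: $G$ is simple.

\textsl{Proof}: Otherwise let $N<G$ be a minimal normal subgroup. It is
nonsolvable and characteristically simple, so it is one of the simple
members of $\mathcal{L}$. If $C_{G}(N)\neq1$, then $C_{G}(N)$ is nonsolvable
by the previous claim. By Burnside's $p^{a}q^{b}$ theorem it then has an
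element of prime order $r\geq5$. Propositions \ref{chief} and \ref{pairs}
give $k(N\times C_{r})\geq12$, which is impossible.

Thus $C_{G}(N)=1$. Since $Out(N)$ has prime order, $G\cong Aut(N)$. Now
$Aut(A_{5})\cong S_{5}$ lies in $\mathcal{L}$. In the other five cases
$\nu(G)\setminus\nu(N)$ contains the numbers below, so that $k(G)\geq12$.
\[
\begin{array}{c|c|c|c|c}
PGL_{2}(7) & P\Gamma L_{2}(8) & PGL_{2}(11) & PGL_{2}(13) & PGL_{2}(23)\\
\hline
14,\ 16,\ 42 & 21,\ 27 & 24,\ 110 & 156 & 506
\end{array}
\]
For $PGL_{2}(p)$ these numbers are among the orders $2(p\pm1)$ and $p(p-1)$
of the maximal dihedral subgroups and the Borel subgroup. For
$P\Gamma L_{2}(8)$ they come from a subgroup $C_{7}\rtimes C_{3}$ and a
Sylow $3$-subgroup. This proves the claim.

By Thompson's theorem \cite{Th}, a nonabelian simple group whose proper
subgroups are all solvable is isomorphic to some $L_{2}(q)$, some $Sz(q)$ or
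$L_{3}(3)$. If instead $G$ has a nonsolvable proper subgroup, then that
subgroup lies in $\mathcal{L}$, and $G\cong L_{2}(q)$ by Lemma \ref{simple}.
In either case Lemma \ref{small} gives $G\in\mathcal{L}$, a contradiction.
\end{proof}

\section{trofimov's problem}

It remains to construct groups with prescribed values of $k$. We begin with
the nonsimple ones. Multiplying by a group of order $2$ raises $k$ by $3$ in
the families below, so one family is needed for each residue modulo $3$.

\begin{lem}\label{products}
Let $P$ be a group of order $2^{j}$. Then
\[
k(A_{5}\times P)=3j+7+k(P).
\]
If $P$ is abelian, then $k(SL_{2}(5)\times P)=3j+9$.
\end{lem}
\begin{proof}
Let $A$ be $A_{5}$ or $SL_{2}(5)$. Take $H\leq A\times P$ and let $H_{1}$ be
its projection to $A$, so that $|H|=|H_{1}||H\cap P|$. If $H_{1}$ is not
normal in $A$, then $H$ is not normal. The orders arising in this way are
exactly the numbers $2^{i}d$ with $d\in\nu(A)$ and $0\leq i\leq j$. For
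$A=A_{5}$ they are
\[
2^{i}\ (1\leq i\leq j+2),\qquad 3\cdot2^{i}\ (0\leq i\leq j+2),\qquad
5\cdot2^{i}\ (0\leq i\leq j+1),
\]
which is $3j+7$ numbers. For $A=SL_{2}(5)$ they are
\[
2^{i}\ (2\leq i\leq j+3),\qquad 3\cdot2^{i}\ (0\leq i\leq j+3),\qquad
5\cdot2^{i}\ (0\leq i\leq j+2),
\]
which is $3j+9$ numbers.

If $H_{1}=A$, then the last term of the derived series of $H$ is $A$. So
$H=A\times Q$ with $Q\leq P$, and $H$ is normal iff $Q\trianglelefteq P$.
This gives $k(P)$ further orders, all divisible by $15$.

The remaining case is $H_{1}\leq Z(A)$. For $A=A_{5}$ we have $H\leq P$, so
$|H|$ is $1$ or has already been counted. For $A=SL_{2}(5)$ and $P$ abelian,
$H$ is central.
\end{proof}

\begin{thm}
For every $k\geq9$ with $k\neq11$ there is a nonsolvable nonsimple group $G$
with $k(G)=k$.
\end{thm}
\begin{proof}
By Lemma \ref{products}, the groups $SL_{2}(5)\times C_{2^{j}}$ with
$j\geq0$ realize $9,12,15,\ldots$, and the groups $A_{5}\times C_{2^{j}}$
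with $j\geq1$ realize $10,13,16,\ldots$. For $j\geq3$ consider the group
\[
P_{j}=\langle x,y\mid x^{2^{j-1}}=y^{2}=1,\ x^{y}=x^{1+2^{j-2}}\rangle
\]
of order $2^{j}$. Its derived subgroup is the subgroup of order $2$ in
$\langle x\rangle$. A non-normal subgroup therefore meets $\langle x\rangle$
trivially, and so has order $2$. As $\langle y\rangle$ is not normal,
$k(P_{j})=1$. Hence the groups $A_{5}\times P_{j}$ realize
$17,20,23,\ldots$. Finally,
$\nu(A_{5}\times C_{7})=\nu(A_{5})\cup7\cdot\nu(A_{5})$ has $14$ elements.
\end{proof}

We turn to simple groups, for which two statements about primes are needed.
The first is a standard consequence of sieve theory.

\begin{lem}\label{sieve}
There is an absolute constant $C$ with the following property. For every
$i\geq3$ there is a prime $p$ with $p-1=6u$ and $p+1=2^{i}v$, where $uv$ is
prime to $30$ and $\Omega(uv)\leq C$.
\end{lem}
\begin{proof}
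Fix $i$. Consider the primes $p\leq x$ with $p\equiv2^{i}-1\pmod{2^{i+1}}$
and $p\equiv4\pmod 9$. They have the stated form with $uv$ prime to $6$.
Sift the numbers $p^{2}-1$ by the primes $\ell\geq5$. The local densities
are $2/(\ell-1)$, independently of $i$, so the sieve has dimension $2$. The
Bombieri--Vinogradov theorem gives level of distribution $x^{1/3}$. By the
fundamental lemma of the sieve (see \cite{FI}) there is an absolute
$\theta>0$ such that, for all $x$ large in terms of $i$, some such $p$ has
$p^{2}-1$ free of prime factors $\ell$ with $5\leq\ell<x^{\theta}$. For this
$p$ we have $\Omega(uv)\leq2/\theta$.
\end{proof}

The second statement is conditional. Dickson's conjecture \cite{Di} concerns
finitely many integral linear polynomials with positive leading
coefficients. It asserts that they are simultaneously prime at infinitely
many positive integers, provided that no prime divides their product at
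every integer.

\begin{lem}\label{dickson}
Assume Dickson's conjecture. Let $a,b$ be coprime positive integers with
$6\mid ab$. Then there are primes $p,r,s>30ab$ with $p-1=2ar$ and $p+1=2bs$.
\end{lem}
\begin{proof}
Choose integers $r_{0},s_{0}$ with $bs_{0}-ar_{0}=1$, and set
\[
r(n)=r_{0}+bn,\qquad s(n)=s_{0}+an,\qquad p(n)=2ar(n)+1=2bs(n)-1.
\]
Let $\ell$ be a prime. If $\ell\nmid ab$, then $\ell\geq5$ and each of the
three polynomials has one root modulo $\ell$. If $\ell\mid a$, then
$p(n)\equiv bs(n)\equiv1\pmod\ell$ and $r(n)$ has one root. If $\ell\mid b$,
then $p(n)\equiv ar(n)\equiv-1\pmod\ell$ and $s(n)$ has one root. In every
case the product has fewer than $\ell$ roots, so the conjecture applies.
\end{proof}

\begin{thm}
The integers $9,\ldots,26$ are simple numbers, and the simple numbers have
positive lower density. If Dickson's conjecture holds, then every $k\geq9$
is a simple number.
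\end{thm}
\begin{proof}
Dickson's list of subgroups gives
\[
\nu(L_{2}(27))=\{2,3,4,7,9,12,13,14,26,27,28,351\},
\]
so $12$ is a simple number. The other values up to $26$ come from
Proposition \ref{formula}:
\[
\begin{array}{c|ccccccccc}
p & 7 & 11 & 13 & 47 & 17 & 59 & 37 & 29 & 31\\ \hline
t(p) & 7 & 9 & 11 & 13 & 12 & 15 & 16 & 15 & 15\\
e(p) & 2 & 1 & 0 & 0 & 2 & 0 & 0 & 2 & 3\\
k(L_{2}(p)) & 9 & 10 & 11 & 13 & 14 & 15 & 16 & 17 & 18
\end{array}
\]
\[
\begin{array}{c|cccccccc}
p & 103 & 557 & 61 & 41 & 139 & 191 & 97 & 89\\ \hline
t(p) & 17 & 19 & 21 & 19 & 21 & 23 & 25 & 23\\
e(p) & 2 & 1 & 0 & 3 & 2 & 1 & 0 & 3\\
k(L_{2}(p)) & 19 & 20 & 21 & 22 & 23 & 24 & 25 & 26
\end{array}
\]

For $i\geq3$ take $p,u,v$ as in Lemma \ref{sieve}, and set $T=2^{C}$. Then
$e(p)=2$, and
\[
k(L_{2}(p))=(i+1)\tau(v)+6\tau(u)-1,\qquad 1\leq\tau(u),\tau(v)\leq T.
\]
This number is at most $T(i+7)$. Together with the pair
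$(\tau(u),\tau(v))$ it determines $i$, so any one value arises from at most
$T^{2}$ indices $i$. Hence the simple numbers have lower density at least
$T^{-3}$.

Now assume Dickson's conjecture. Apply Lemma \ref{dickson} to the pairs
$(a,b)$ below, with $i\geq2$, and evaluate the formula of Proposition
\ref{formula}.
\[
\begin{array}{c|c|c|c|c|c}
(a,b) & \tau(p-1) & \tau(p+1) & \tau((p-1)/2) & e(p) & k(L_{2}(p))\\ \hline
(3,2^{i}) & 8 & 2i+4 & 4 & 2 & 2i+15\\
(2,3^{i}) & 6 & 4i+4 & 4 & 1 & 4i+12\\
(2^{i},15) & 2i+4 & 16 & 2i+2 & 3 & 4i+22
\end{array}
\]
The three rows yield every odd $k\geq19$, every $k\geq20$ divisible by $4$,
and every $k\geq30$ with $k\equiv2\pmod 4$. In particular they cover all
$k\geq27$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Di} Dickson, L. E. (1904). A new extension of Dirichlet's theorem
on prime numbers. Messenger of Mathematics, 33, 155--161.

\bibitem{FI} Friedlander, J., \& Iwaniec, H. (2010). Opera de Cribro.
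American Mathematical Society Colloquium Publications, 57.

\bibitem{GW} Gorenstein, D., \& Walter, J. H. (1965). The characterization
of finite groups with dihedral Sylow 2-subgroups, I--III. Journal of
Algebra, 2, 85--151, 218--270, 354--393.

\bibitem{Hu} Huppert, B. (1967). Endliche Gruppen I. Springer.

\bibitem{Ko} Khukhro, E. I., \& Mazurov, V. D. (Eds.) (2026). Unsolved
problems in group theory. The Kourovka notebook, No. 21. Sobolev Institute
of Mathematics. arXiv:1401.0300.

\bibitem{Su} Suzuki, M. (1962). On a class of doubly transitive groups.
Annals of Mathematics, 75, 105--145.

\bibitem{Ta} T\u{a}rn\u{a}uceanu, M. (2026). A note on finite groups with
few conjugacy classes of subgroups. arXiv:2607.05700.

\bibitem{Th} Thompson, J. G. (1968). Nonsolvable finite groups all of whose
local subgroups are solvable. Bulletin of the American Mathematical Society,
74, 383--437.

\end{thebibliography}
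\end{document}
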